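\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\veps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\Large\bfseries A short proof of the energy estimates for microlocally symmetrizable hyperbolic systems with log-Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsubsection*{Abstract}
{\footnotesize Colombini, Del Santo, Fanelli and M\'etivier proved an energy estimate, with a loss of $\beta t$ derivatives at time $t$, for first order hyperbolic systems having log-Lipschitz coefficients and a log-Lipschitz microlocal symmetrizer. We give a short, self-contained proof of their theorem. The symmetrizer is quantized on one dyadic block at a time, and paradifferential symbolic calculus is replaced by the commutator of a function with a translation. The rate $\beta$ is proportional to the log-Lipschitz constant, and depends neither on the Sobolev exponent nor on the H\"older regularity of the lower order term.}

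\paragraph*{2020 Mathematics Subject Classification:}{\small 35L45 (primary); 35B45, 42B25 (secondary).}

\paragraph*{Keywords:}{\small hyperbolic systems, symmetrizer, log-Lipschitz coefficients, dyadic energy, loss of derivatives.}

\section{Introduction}

This note is about energy inequalities for the $m\times m$ systems
\begin{equation}\label{eq:L}
Lu=\partial_tu+\sum_{j=1}^nA_j\,\partial_ju+Bu\,,\qquad
\wt Lu=\partial_tu+\sum_{j=1}^n\partial_j(A_ju)+Bu
\end{equation}
on $[0,T]\times\R^n$, when the matrices $A_j(t,x)$ and a microlocal symmetrizer $S(t,x,\xi)$ have, in $(t,x)$, the modulus of continuity
$$
\omega(r):=r\log(1+1/r)\,.
$$

For Lipschitz coefficients and symmetrizer, the $L^2$ estimate can be found in Chapter 7 of M\'etivier's book \cite{M}. Below this regularity derivatives may be lost, and the examples of \cite{CM2} show that the loss may be infinite if the symmetrizer is rougher than log-Lipschitz.

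Estimates with a finite loss were first obtained for wave equations. Colombini, De Giorgi and Spagnolo \cite{CDGS} treated coefficients depending only on time, which they regularized at the scale $1/|\xi|$. Colombini and Lerner \cite{CL} allowed log-Lipschitz dependence on $x$ as well, by summing the energies of the dyadic blocks with weights decreasing in time; see \cite{CF} for another instance of their method. General second order operators were then studied in \cite{CM1} by means of paraproducts.

For the systems \eqref{eq:L}, the estimate is due to Colombini, Del Santo, Fanelli and M\'etivier \cite[Theorem 2.4]{CDFM}, who base their existence and uniqueness results on it. Their proof is the only one we know. It sets up a paradifferential calculus for log-Lipschitz symbols on logarithmic Sobolev spaces, with theorems on continuity, composition, adjoints and paralinearization. This calculus is then extended to symbols regularized in time at a scale depending on $\xi$.

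\medbreak
We show that the theorem can be proved without this construction. We return to a weighted sum of dyadic energies, as in \cite{CL}, and quantize $S^{1/2}$ separately on each block, without smoothing it in $x$. At frequency $2^k$, such an operator is an absolutely convergent integral of translations by $2^{-k}z$, each followed by a multiplication. These translations commute with log-Lipschitz functions up to $O(k2^{-k})$. This one observation gives both the positivity of the energy and the cancellation of the first order terms. What is left is the interaction of distant blocks, where the symmetrizer matters only through its boundedness.

For that interaction, summing a geometric series suffices if $\beta$ is allowed to depend on the Sobolev exponent $s$. The theorem of \cite{CDFM} is stated with $\beta$ independent of $s$. We obtain this from one further integration by parts, Lemma \ref{l:square}, which serves no other purpose.

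The ingredients have classical sources. The weights come from \cite{CL}, the averaging in time from \cite{CDGS}, and the splitting of products from Bony \cite{B}. The square root of $S$ is also used in \cite{CDFM}. Computing with superpositions of translations is usual in the stability theory of difference schemes \cite{LN,YN}. Lemma \ref{l:square} is a truncated form of the paraproduct estimate of Coifman and Meyer \cite{CoM}; its proof follows the known idea of deriving Carleson-type embeddings from Green's formula (Uchiyama's lemma, see e.g.\ \cite{PTW}).

\medbreak
Section \ref{s:results} contains the statement, Section \ref{s:tools} the auxiliary estimates, and Section \ref{s:energy} the proof.

\subsection*{Notations}
We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^n;\C^m)$ and for the dualities extending it, and $\|\cdot\|$ for the $L^2$ norm and the corresponding operator norm. The inverse Fourier transform of $\kappa$ is $\check\kappa$, and $\langle z\rangle=1+|z|$.

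The letter $C$ denotes constants depending only on $n$, $m$ and the numbers $\lambda$, $K_0$ introduced below. An operator of norm at most $C\veps$ is denoted by $O(\veps)$.

\section{Hypotheses and main result}\label{s:results}

The coefficients in \eqref{eq:L} are measurable, with values in complex $m\times m$ matrices. We fix $\gamma\in\,]0,1[$ and $K_0,K_1,K_2>0$, and consider the following conditions on a matrix function $a$ on $[0,T]\times\R^n$:
\begin{align}
|a(t,x)|&\le K_0\,,\label{h:bound}\\
|a(t,x)-a(t',x')|&\le K_1\,\omega\bigl(|t-t'|+|x-x'|\bigr)\,,\label{h:LL}\\
|a(t,x)-a(t,x')|&\le K_2\,|x-x'|^\gamma\,.\label{h:Hol}
\end{align}
Put $\mc A(t,x,\xi):=\sum_j\xi_jA_j(t,x)$.

\begin{defin}\label{d:symm}
A \emph{log-Lipschitz microlocal symmetrizer} is a matrix $S(t,x,\xi)$, smooth and homogeneous of degree $0$ in $\xi\ne0$, such that
$$
S=S^*\ge\lambda\Id\quad\text{for some }\lambda>0\,,\qquad S\mc A=(S\mc A)^*\,,
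$$
and such that $\partial_\xi^\alpha S(\cdot,\cdot,\xi)$ satisfies \eqref{h:bound} and \eqref{h:LL} for $|\xi|=1$ and $|\alpha|\le n+2$.
\end{defin}

\begin{thm}\label{t:main}
Assume that the $A_j$ satisfy \eqref{h:bound} and \eqref{h:LL}, that $B$ satisfies \eqref{h:bound} and \eqref{h:Hol}, and that there is a log-Lipschitz microlocal symmetrizer. There exist $C_0,C_1>0$, depending only on $n,m,\lambda,K_0$, such that the following holds with $\beta:=C_0K_1$.

Let $s\in\,]0,\gamma[$, and let $T_*\in\,]0,T]$ be any time with $\beta T_*<s$. Then
\begin{equation}\label{est:main}
\sup_{t\in[0,T_*]}\|u(t)\|_{H^{s-\beta t}}\le C_1\,e^{C_2T_*}\left(\|u(0)\|_{H^s}+\int_0^{T_*}\|Lu(t)\|_{H^{s-\beta t}}\,dt\right)
\end{equation}
for all $u\in L^2([0,T];H^1)\cap H^1([0,T];L^2)$. Here $C_2$ depends only on $n,m,\lambda,K_0,K_1,K_2$ and on a number $\delta$ such that $0<\delta\le\min\{s-\beta T_*,\gamma-s\}$.

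The same inequality holds for $\wt L$ when $s\in\,]-\gamma,0[$ and $\beta T_*<\gamma+s$, with $0<\delta\le\min\{\gamma+s-\beta T_*,-s\}$.
\end{thm}

\begin{rem}
This is Theorem 2.4 of \cite{CDFM}, with two conventions made explicit.
\begin{itemize}
\item[(i)] In \cite{CDFM} the bounds on the symmetrizer are displayed for $S$ alone. They are used for its $\xi$-derivatives as well: $S$ is treated as a symbol of the class $\Gamma^0_{LL}$, and the time derivative of its regularization as a symbol of order $0+\log$ (Definition 3.12, Proposition 3.27 and Theorem 3.30 there). We read the hypothesis in the same way, and need it only up to order $n+2$.
\item[(ii)] The statement in \cite{CDFM} does not display the dependence of $\beta$ on $n,m,\lambda,K_0$, which is present in its proof (Subsection 4.2 there). It asks for just one time $T_*$, and for constants not involving $K_2$ or $\gamma$. To get this form, require $\beta T_*\le s/2$ (for $\wt L$, $\beta T_*\le(\gamma+s)/2$), which fixes $\delta$ and $C_2$, and then take $T_*\le1/C_2$. The factor in \eqref{est:main} is then at most $eC_1$.
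\end{itemize}
\end{rem}

\section{Tools from dyadic analysis}\label{s:tools}

In this section functions do not depend on $t$. Since $\omega(r)$ increases and $\omega(r)/r$ decreases, we have
\begin{equation}\label{eq:omega}
\omega(h|z|)\le\langle z\rangle\,\omega(h)\,.
\end{equation}
For $k\ge1$ we put $\veps_k:=K_1k2^{-k}$, so that $K_1\omega(2^{-k})\le2\veps_k$.

Fix real radial functions $\chi,\psi\in\mc C_0^\infty(\R^n)$ as follows: $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$; $\psi=1$ for $1/8\le|\xi|\le8$, and $\psi$ is supported in $1/16\le|\xi|\le16$. Let $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$ and
$$
\Delta_0=\chi(D)\,,\qquad \Delta_k=\varphi(2^{-k}D)\,,\qquad\Psi_k=\psi(2^{-k}D)\qquad(k\ge1)\,.
$$
A sequence $(f_k)_{k\ge0}$ in $L^2$ is called \emph{dyadic} if the spectrum of $f_0$ lies in $\{|\xi|\le2\}$ and, for $k\ge1$, that of $f_k$ lies in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. By Plancherel's theorem, uniformly for $|\sigma|\le1$,
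\begin{equation}\label{eq:LP}
\|u\|_{H^\sigma}^2\sim\sum_k4^{k\sigma}\|\Delta_ku\|^2\,,\qquad
\Bigl\|\sum_kf_k\Bigr\|_{H^\sigma}^2\le C\sum_k4^{k\sigma}\|f_k\|^2\,.
\end{equation}

\subsection{Operators at a single scale}

Call a matrix symbol $p(x,\xi)$ \emph{admissible} if it vanishes for $|\xi|\ge16$ and, for $|\alpha|\le n+2$,
$$
|\partial_\xi^\alpha p(x,\xi)|\le C\,,\qquad
|\partial_\xi^\alpha p(x,\xi)-\partial_\xi^\alpha p(x',\xi)|\le CK_1\,\omega(|x-x'|)\,.
$$
Products and adjoints of admissible symbols are admissible. Let $p_z(x):=(2\pi)^{-n}\int e^{iz\cdot\xi}p(x,\xi)\,d\xi$, viewed as a multiplication operator. Given $k\ge1$, let $\mc T_zv:=v(\cdot-2^{-k}z)$. By Fourier inversion,
\begin{equation}\label{eq:Op}
\Op_k(p):=p(x,2^{-k}D)=\int_{\R^n}p_z\,\mc T_z\,dz\,.
\end{equation}

\begin{lemma}\label{l:calc}
If $p$ and $q$ are admissible, then $\|\Op_k(p)\|\le C\max_{|\alpha|\le n+2}\|\partial_\xi^\alpha p\|_{L^\infty}$ and
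$$
\Op_k(p)\Op_k(q)=\Op_k(pq)+O(\veps_k)\,,\qquad \Op_k(p)^*=\Op_k(p^*)+O(\veps_k)\,.
$$
\end{lemma}

\begin{proof}
Integrating by parts in $\xi$, we get $|p_z|\le C\langle z\rangle^{-n-2}\max_\alpha\|\partial_\xi^\alpha p\|_{L^\infty}$, whence the first bound. In the same way $|p_z(x)-p_z(x')|\le CK_1\langle z\rangle^{-n-2}\omega(|x-x'|)$. By \eqref{eq:omega}, this gives
$$
\bigl\|[\mc T_y,p_z]\bigr\|\le C\veps_k\,\langle y\rangle\,\langle z\rangle^{-n-2}\,,
$$
and likewise for $q$. It remains to insert these bounds in the identities
\begin{align*}
\Op_k(p)\Op_k(q)-\Op_k(pq)&=\iint p_y\,[\mc T_y,q_z]\,\mc T_z\,dy\,dz\,,\\
\Op_k(p)^*-\Op_k(p^*)&=\int\bigl[\mc T_{-z},(p_z)^*\bigr]\,dz\,.\qedhere
\end{align*}
\end{proof}

\subsection{Interaction of distant blocks}

Let $a$ be a bounded matrix function. If $\kappa\in\mc S(\R^n)$ and $\kappa(0)=0$, then $\kappa(hD)a=\int\check\kappa(z)\bigl(a(\cdot-hz)-a\bigr)dz$ for $h>0$. Hence
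\begin{equation}\label{eq:block}
\|\kappa(hD)a\|_{L^\infty}\le C_\kappa K_1\,\omega(h)\quad\text{under \eqref{h:LL}},\qquad
\|\kappa(hD)a\|_{L^\infty}\le C_\kappa K_2\,h^\gamma\quad\text{under \eqref{h:Hol}}.
\end{equation}
We write $a_k:=\Psi_ka$ and, for a dyadic sequence $(f_k)$, $F_k:=\sum_{l\le k-3}f_l$.

\begin{lemma}\label{l:square}
If $a$ satisfies \eqref{h:LL} and $(f_k)$ is dyadic, then for all $N\ge3$
$$
\sum_{k=3}^N4^k\|a_kF_k\|^2\le C\,(K_1N)^2\sum_{k=0}^N\|f_k\|^2\,.
$$
\end{lemma}

\begin{proof}
Working entry by entry, we may take $a$ and $f_k$ scalar. Let $f=\sum_{k\le N}f_k$ and, for $\tau\ge4^{-N}$, consider the solutions $w=e^{\tau\Delta}f$ and $b=\nabla e^{\tau\Delta}a$ of the heat equation. By \eqref{eq:block} with $h=\sqrt\tau$,
$$
|b|+\sqrt\tau\,|\dv b|\le M:=CK_1N\,.
$$
From the inequality $8XY\le X^2+16Y^2$ we get
\begin{align*}
(\Delta-\partial_\tau)\bigl(|b|^2|w|^2\bigr)&=2|\nabla b|^2|w|^2+2|b|^2|\nabla w|^2+2\,\nabla|b|^2\cdot\nabla|w|^2\\
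&\ge|\nabla b|^2|w|^2-14M^2|\nabla w|^2\,.
\end{align*}
Integrate in $x$ and $\tau$. Since $\|w\|\le\|f\|$ and $\int_0^\infty\|\nabla w\|^2d\tau=\frac12\|f\|^2$, we find
\begin{equation}\label{eq:heat}
\int_{4^{-N}}^\infty\|w\nabla b\|^2\,d\tau\le8M^2\|f\|^2\,.
\end{equation}

Now let $3\le k\le N$ and $\tau\in I_k:=[4^{-k},2\cdot4^{-k}]$. The function $d:=2^{-k}\dv b$ satisfies $|d|\le M$, and $2^ka_k=\kappa(2^{-k}D)d$, where $\kappa(\xi)=-|\xi|^{-2}e^{4^k\tau|\xi|^2}\psi(\xi)$ stays in a bounded subset of $\mc S$. Therefore
\begin{align*}
2^k\|a_kF_k\|&\le\int|\check\kappa(z)|\,\bigl\|d\,F_k(\cdot+2^{-k}z)\bigr\|\,dz\\
&\le C\|d\,w\|+CM\bigl(\|F_k-w\|+2^{-k}\|\nabla F_k\|\bigr)\\
&\le C2^{-k}\|w\nabla b\|+CM\sum_{l\le N}2^{-|k-l|}\|f_l\|\,.
\end{align*}
The last step is Plancherel's theorem: on the spectrum of $f_l$ we have $1-e^{-\tau|\xi|^2}\le C4^{l-k}$ if $l\le k-3$, and $e^{-\tau|\xi|^2}\le C2^{-|k-l|}$ otherwise. Square this inequality, average it over $\tau\in I_k$ and sum over $k$. The $I_k$ are disjoint and of length $4^{-k}$, so \eqref{eq:heat}, \eqref{eq:LP} and Young's inequality for sequences give the result.
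\end{proof}

\begin{prop}\label{p:far}
Let $(f_k)$ and $(g_k)$ be dyadic sequences such that $\sum f_k$ converges in $L^2$ and only finitely many $g_k$ are nonzero. Let $c_k\ge0$, and set
$$
\Pi:=\sum_{|k-l|\ge3}(af_l,g_k)\,.
$$
\begin{itemize}
\item[(i)] If $a$ satisfies \eqref{h:Hol}, $|\sigma|<\gamma$, $\|f_k\|\le2^{-k\sigma}c_k$ and $\|g_k\|\le2^{k\sigma}c_k$, then
$$
|\Pi|\le\frac{CK_2}{\gamma-|\sigma|}\sum_kc_k^2\,.
$$
\item[(ii)] If $a$ satisfies \eqref{h:LL}, $0<\theta<1$, $\|f_k\|\le2^{k\theta}c_k$ and $\|g_k\|\le2^{k(1-\theta)}c_k$, then
$$
|\Pi|\le CK_1\sum_k\Bigl(k+\frac1\theta+\frac1{1-\theta}\Bigr)c_k^2\,.
$$
\end{itemize}
\end{prop}

\begin{proof}
Exchanging the two sequences changes $a,\sigma,\theta$ into $a^*,-\sigma,1-\theta$. So it is enough to bound the part $l\le k-3$ of $\Pi$, which is $\sum_{k\ge3}(aF_k,g_k)$. The products of components of $F_k$ and $\overline{g_k}$ are integrable, with spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, so $\Psi_k$ leaves them unchanged. Thus
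$$
|(aF_k,g_k)|=|(a_kF_k,g_k)|\le X_k:=\|a_kF_k\|\,\|g_k\|\,.
$$

In case (i), \eqref{eq:block} gives $X_k\le CK_2\sum_{l\le k}2^{-(k-l)(\gamma-\sigma)}c_lc_k$, and we conclude by Young's inequality.

In case (ii), put $q=4^{-\theta}$, so that $q^{-k}X_k\le2^k\|a_kF_k\|\cdot2^{k\theta}c_k$. By the Cauchy--Schwarz inequality and Lemma \ref{l:square}, for every $N\ge0$,
$$
\sum_{3\le k\le N}q^{-k}X_k\le CK_1N\sum_{k\le N}q^{-k}c_k^2\,.
$$
Multiply by $(1-q)q^N$ and sum over $N$. Since
$$
\sum_{N\ge k}(1-q)q^{N-k}=1\qquad\text{and}\qquad\sum_{N\ge k}(1-q)q^{N-k}N=k+\frac{q}{1-q}\le k+\frac1\theta\,,
$$
we obtain $\sum X_k\le CK_1\sum(k+1/\theta)c_k^2$.
\end{proof}

\begin{rem}
Treating case (ii) like case (i) gives $X_k\le CK_1k\sum_{l\le k}2^{-(k-l)\theta}c_lc_k$, hence (ii) with a constant depending on $\theta$. A reader who accepts a rate $\beta$ depending on $s$, and a small $T_*$, can therefore skip Lemma \ref{l:square}.
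\end{rem}

\section{The estimate on the whole space}\label{s:energy}

\subsection{The energy}

Extend $S$ by $S(T,x,\xi)$ for $t>T$. The maps $Z\mapsto Z^{\pm1/2}$ are smooth on the convex cone of positive definite matrices. By the chain rule, the symbols $\psi S^{\pm1/2}$ and their $\xi$-derivatives up to order $n+2$ satisfy \eqref{h:bound} and \eqref{h:LL}, with constants $C$ and $CK_1$. In particular they are admissible at each time. By the first bound of Lemma \ref{l:calc}, the operators $\Sigma_k(t):=\Op_k\bigl(\psi S^{1/2}(t)\bigr)$ satisfy $\|\Sigma_k(t)-\Sigma_k(t')\|\le CK_1\omega(|t-t'|)$. Define
$$
R_k(t):=2^k\int_t^{t+2^{-k}}\Sigma_k(t')\,dt'\,.
$$
Then $R_k'(t)=2^k\bigl(\Sigma_k(t+2^{-k})-\Sigma_k(t)\bigr)$, and so
\begin{equation}\label{eq:R}
R_k=\Op_k(\psi S^{1/2})+O(\veps_k)\,,\qquad\|R_k\|\le C\,,\qquad\|R_k'\|\le CK_1k\,.
\end{equation}

Write $u_k=\Delta_ku$. Lemma \ref{l:calc} gives $\Op_k(\psi S^{-1/2})R_k=\Psi_k^2+O(\veps_k)$. Since $\Psi_ku_k=u_k$, we get $\|u_k\|\le C\|R_ku_k\|+C\veps_k\|u_k\|$. Hence there is $k_0\ge3$, depending only on $n,m,\lambda,K_0,K_1$, such that
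\begin{equation}\label{eq:pos}
\|u_k\|\le C\|R_ku_k\|
\end{equation}
for $k\ge k_0$. For $0\le k<k_0$ we take instead $R_k:=\Id$. Then \eqref{eq:pos} and the two inequalities in \eqref{eq:R} hold for every $k\geq0$.

Let $\sigma=\sigma(t):=s-\beta t$, where $\beta$ will be fixed below and $s,T_*,\delta$ are as in Theorem \ref{t:main}. For $N\ge0$ and $t\in[0,T_*]$ we set
$$
c_k(t):=2^{k\sigma}\|u_k\|\,,\qquad E_N(t):=\sum_{k\le N}4^{k\sigma}\|R_ku_k\|^2\,.
$$
By \eqref{eq:R} and \eqref{eq:pos},
\begin{equation}\label{eq:equiv}
C^{-1}E_N\le\sum_{k\le N}c_k^2\le CE_N\,.
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}

We treat the two operators together. Write either of them as $\mc L=\partial_t+P+B$, with $Pu=\sum_jA_j\partial_ju$ or $Pu=\sum_j\partial_j(A_ju)$, and assume that the right-hand side of \eqref{est:main} is finite. We denote by $C'$ constants with the same dependence as $C_2$. The constants $C$ do not depend on $\beta$ or $s$, because $|\sigma|<1$ throughout.

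Put $Q_k:=\Delta_kR_k^*R_k\Delta_k$. Let $g_k:=4^{k\sigma}Q_ku$ for $k\le N$, $g_k:=0$ for $k>N$, and $g:=\sum g_k$. The sequence $(g_k)$ is dyadic, and
\begin{equation}\label{eq:g}
\|g_k\|\le C2^{k\sigma}c_k\,,\qquad\|g\|_{H^{-\sigma}}\le CE_N^{1/2}\,.
\end{equation}
Since $u\in H^1([0,T];L^2)$, the function $E_N$ is absolutely continuous, with
$$
E_N'=-\beta\log4\sum_{k\le N}k\,4^{k\sigma}\|R_ku_k\|^2+2\sum_{k\le N}4^{k\sigma}\Re(R_k'u_k,R_ku_k)+2\Re(\partial_tu,g)\,.
$$
Substituting $\partial_tu=\mc Lu-(P+B)u$ and using \eqref{eq:R}, \eqref{eq:pos} and \eqref{eq:g}, we obtain
\begin{equation}\label{eq:dE}
E_N'\le\bigl(CK_1-C^{-1}\beta\bigr)\sum_{k\le N}kc_k^2+C\|\mc Lu\|_{H^\sigma}E_N^{1/2}-2\Re\bigl((P+B)u,g\bigr)\,.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\bigl|\Re\bigl((P+B)u,g\bigr)\bigr|\le\sum_{k\ge0}(CK_1k+C')\,c_k^2\,.
\end{equation}
For almost every $t$ the series $\sum u_l$ converges to $u$ in $H^1$. We may thus expand the scalar product as $\sum_{k,l}\bigl((P+B)u_l,g_k\bigr)$, and we split this sum in two.

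\paragraph{Neighbouring blocks: $|k-l|\le2$.}
Let $k\le N$ and $v_k:=\sum_{|l-k|\le2}u_l$, so that $g_k=4^{k\sigma}Q_kv_k$. If $k\ge k_0$, then $\Psi_kv_k=v_k$ and $Q_k\Psi_k=Q_k$, whence
$$
(Pv_k,g_k)=4^{k\sigma}\,(Q_k\Psi_kP\Psi_kv_k,v_k)\,.
$$
The operator $2^{-k}\Psi_kP\Psi_k$ equals $\Op_k(\psi)\Op_k(i\psi\mc A)$ for $L$, and $\sum_j\Op_k(i\xi_j\psi)\Op_k(\psi A_j)$ for $\wt L$. By \eqref{eq:R} and Lemma \ref{l:calc}, we have $Q_k=\Op_k(\varphi^2S)+O(\veps_k)$ and then, in both cases,
$$
2^{-k}Q_k\Psi_kP\Psi_k=\Op_k\bigl(i\varphi^2S\mc A\bigr)+O(\veps_k)\,.
$$
The symbol $i\varphi^2S\mc A$ is skew-adjoint, because $S$ is a symmetrizer. By Lemma \ref{l:calc} again, the self-adjoint part of this operator is $O(\veps_k)$. As $2^k\veps_k=K_1k$ and $B$ is bounded, it follows that
$$
\bigl|\Re\bigl((P+B)v_k,g_k\bigr)\bigr|\le(CK_1k+C')\,4^{k\sigma}\|v_k\|^2\,.
$$
This also holds for $k<k_0$, since a derivative of $v_k$ or $g_k$ then costs at most a factor $C2^{k_0}$. Finally $4^{k\sigma}\|v_k\|^2\le C\sum_{|l-k|\le2}c_l^2$, so the sum over $k$ is bounded as in \eqref{eq:claim}.

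\paragraph{Distant blocks: $|k-l|\ge3$.}
In view of \eqref{eq:g}, Proposition \ref{p:far} applies with $Cc_k$ in place of $c_k$. We use
\begin{itemize}
\item part (i) for the terms $(Bu_l,g_k)$;
\item part (ii) with $\theta=1-\sigma$ for the terms $(A_j\partial_ju_l,g_k)$, in the case of $L$;
\item part (ii) with $\theta=-\sigma$ for the terms $-(A_ju_l,\partial_jg_k)$, in the case of $\wt L$.
\end{itemize}
The numbers $\gamma-|\sigma|$, $\theta$ and $1-\theta$ are all at least $\delta$. Hence these sums are also bounded as in \eqref{eq:claim}, and the claim is proved.

\paragraph{Conclusion.}
Insert \eqref{eq:claim} in \eqref{eq:dE}, and choose $\beta=C_0K_1$ with $C_0$ large enough to absorb all the terms $CK_1kc_k^2$ with $k\le N$. This choice of $C_0$ involves only $n,m,\lambda,K_0$. By \eqref{eq:equiv},
$$
E_N'\le C'E_N+C\|\mc Lu\|_{H^\sigma}E_N^{1/2}+r_N\,,\qquad r_N:=\sum_{k>N}(CK_1k+C')c_k^2\,.
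$$
We have $c_k\le C2^{-k(1-s)}\|u\|_{H^1}$, with $s<1$ and $u\in L^2([0,T];H^1)$. Therefore $\int_0^{T_*}r_N\,dt\to0$ as $N\to\infty$. After integration in time, the finite quantity $Y_N:=\sup_{[0,T_*]}e^{-C't}E_N(t)$ satisfies
$$
Y_N\le E_N(0)+C\,Y_N^{1/2}\int_0^{T_*}\|\mc Lu\|_{H^\sigma}\,dt+o(1)\,,
$$
and consequently
$$
Y_N^{1/2}\le C\|u(0)\|_{H^s}+C\int_0^{T_*}\|\mc Lu\|_{H^\sigma}\,dt+o(1)\,.
$$
By \eqref{eq:equiv}, $\sum_{k\le N}c_k(t)^2\le Ce^{C'T_*}Y_N$ for every $t\in[0,T_*]$. Letting $N\to\infty$ and using \eqref{eq:LP}, we obtain \eqref{est:main} for both $L$ and $\wt L$.\qed

\end{document}
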